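# The hydrogen atom as a relativistic two-body system: recoil at order $(Z\alpha)^8$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mass of a hydrogenlike atom is studied in quantum electrodynamics (QED) to first order in the electron–nucleus mass ratio $m/M$. The even orders in $Z\alpha$ of the pure recoil correction are reduced to one on-shell sum, which is evaluated with local operators. The correction of order $(Z\alpha)^8m^2/M$ is obtained in closed form for every state with $l\ge2$, together with its spin center of gravity. For $P$ states the logarithmic term is found, and the remaining term is determined up to one $n$-independent constant for each $j$. The expansion was previously known through $(Z\alpha)^7$.

## I. Introduction

The Dirac equation gives the levels of hydrogen exactly when the proton is infinitely heavy. For a finite proton mass the reduced mass is sufficient only in the nonrelativistic limit. Analytic formulas for the relativistic two-body levels must come either from a model or from an expansion of QED.

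Sergeenko [1] followed the first route. He solved a spinless two-body equation with a Lorentz-scalar Coulomb potential quasiclassically, and obtained a closed formula for the spin center-of-gravity levels. That formula depends only on the principal quantum number. It agrees with QED at order $\alpha^2$, but it cannot contain the dependence on $l$ that begins at order $\alpha^4$.

The second route has been taken much further. The pure recoil correction of first order in $m/M$ is known at orders $(Z\alpha)^5$ [2] and $(Z\alpha)^6$ [3, 4], and the latter order is known for arbitrary masses in rotational states [5]. Shabaev derived a formula exact in $Z\alpha$ [6], which has been evaluated numerically for low $S$ and $P$ states [7]. Maroń and Pachucki recently completed the order $(Z\alpha)^7$ [8]. Effective Hamiltonians of order $m\alpha^8$ have been constructed [9], and the classical problem has been solved to comparable orders [10, 11]. We know of no evaluation of the quantum recoil energy at order $(Z\alpha)^8$.

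In this work we calculate that term. We start from Shabaev's formula and expand it by regions [12], the standard method in this field, which is also used in [8]. The main results are Eqs. (24)–(27).

## II. Dirac levels and recoil corrections

We set $\hbar=c=m=1$ and write
$$g=Z\alpha,\qquad x=n^{-2},\qquad \Lambda=l(l+1)=\kappa(\kappa+1),\qquad k=\kappa+1 .$$
Here $\kappa=l$ for $j=l-\frac12$ and $\kappa=-l-1$ for $j=l+\frac12$. The Dirac energy is
$$E=(1+g^2/\nu^2)^{-1/2},\qquad \nu=n-|\kappa|+\sqrt{\kappa^2-g^2}. \tag{1}$$

Keeping only photon exchange with a point nucleus, the mass of the atom is $M+E+E_{\rm rec}+O(M^{-2})$. For $l\ge1$, with $L=\ln g^{-2}$,
$$E_{\rm rec}=\frac{1-E^2}{2M}+\frac{g^5C_{50}+g^6C_{60}+g^7(C_{71}L+C_{70})+g^8(C_{81}L+C_{80})+\dots}{Mn^3}. \tag{2}$$
The coefficients denoted $D_{ij}$ in [7, 8] are $\pi C_{ij}$. The last known even coefficient is [4]
$$C_{60}=\frac{2(3-\Lambda x)}{(2l+1)(4\Lambda-3)} . \tag{3}$$
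At first order in $1/M$ the nuclear spin enters only through the hyperfine interaction, which drops out of the center of gravity.

## III. The interaction with the recoiling nucleus

Let $H=\boldsymbol\alpha\cdot\mathbf p+\beta+V$ with $V=-g/r$, and let $H\psi=E\psi$. Put $\Delta=H-E$. Let $P$ and $Q$ project on the positive and negative spectrum of $H$.

We use two published results [6], also given in Eqs. (1)–(8) of [7]. The first is
$$E_{\rm rec}=\frac{i}{2\pi M}\int_{-\infty}^{\infty} d\omega\,\Big\langle(\mathbf p-\mathbf D)\,\frac1{E+\omega-H(1-i0)}\,(\mathbf p-\mathbf D)\Big\rangle , \tag{4}$$
with symmetric integration at infinity and
$$\mathbf D=g\Big[\boldsymbol\alpha\,\frac{e^{-yr}}r-(\boldsymbol\alpha\cdot\nabla)\nabla\,\frac{e^{-yr}-1}{y^2r}\Big],\qquad y=-i|\omega| .$$
The real part of (4) is the level shift. With $\mathbf n=\mathbf r/r$ and $\boldsymbol\alpha_\perp=\boldsymbol\alpha-\mathbf n(\boldsymbol\alpha\cdot\mathbf n)$, the Taylor series of the vertex is
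$$\mathbf D=\sum_{q\ge0}(-y)^q\mathbf D_q,\qquad \mathbf D_q=\frac{g\,r^{q-1}}{q!\,(q+2)}\big[2\mathbf n(\boldsymbol\alpha\cdot\mathbf n)+(q+1)\boldsymbol\alpha_\perp\big]. \tag{5}$$
The second result is the identity
$$\langle \mathbf p^2-\mathbf p\cdot\mathbf D_0-\mathbf D_0\cdot\mathbf p\rangle=1-E^2 . \tag{6}$$

## IV. Relativistic bound-state formula for the even orders

Put $\boldsymbol\Pi(y)=\mathbf p-\mathbf D$. For an eigenstate $b$ of $H$ define $\Phi_b(y)=\langle\psi|\boldsymbol\Pi|b\rangle\cdot\langle b|\boldsymbol\Pi|\psi\rangle$, which is real for real $y$. Rotating the contour in (4) gives
$$M\,{\rm Re}\,E_{\rm rec}=\frac1\pi\int_0^\infty dy\,\Big\langle\boldsymbol\Pi\frac{\Delta}{\Delta^2+y^2}\boldsymbol\Pi\Big\rangle+\sum_{0<E_b\le E}\Phi_b^{\rm e}(i\Delta_b). \tag{7}$$
Here $\Phi^{\rm e}_b$ is the even part of $\Phi_b$, and states with $E_b=E$ have weight $\frac12$.

We regulate the integral by a factor $y^\epsilon$ and expand it in the regions $y\sim1$, $y\sim g$ and $y\sim g^2$.

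**High region, $y\sim1$.** Since $[H,[H,\mathbf p]]=(\boldsymbol\alpha\cdot\nabla)\nabla V$, we can write
$$\boldsymbol\Pi=\mathbf p+y^{-2}[H,[H,\mathbf p]]-\mathbf T ,$$
where $\mathbf T$ is proportional to $g\,e^{-yr}$. The integrand of (7) becomes
$$y^{-4}\langle\mathbf p\,\Delta(\Delta^2+y^2)\,\mathbf p\rangle-2y^{-2}{\rm Re}\langle\mathbf p\,\Delta\,\mathbf T\rangle+\Big\langle\mathbf T\frac{\Delta}{\Delta^2+y^2}\mathbf T\Big\rangle .$$
The first term contains only pure powers of $y$ and integrates to zero. The other two carry a factor $g^2$, because $\Delta\mathbf p\psi=i(\nabla V)\psi$. They are confined to $r\lesssim1$, where $\psi=O(g^{l+3/2})$. This region therefore starts at order $g^{2l+5}$, which is beyond $g^8$ for $l\ge2$.

**Middle region, $y\sim g$.** Put $r=\rho/g$, so that $H=\beta+g\,\boldsymbol\alpha\cdot\mathbf p_\rho-g^2/\rho$. Replace $g$ by $-g$ and conjugate with $\beta$, keeping $\rho$ and $yr$ fixed. This leaves $H$ unchanged and reverses the sign of $\boldsymbol\Pi$. With $y=g\bar y$, the expanded integrand is therefore even in $g$. The measure $dy=g\,d\bar y$ then makes every term of this region odd in $g$.

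**Low region, $y\sim g^2$.** Now $y=g^2\bar y$ and $yr=g\bar y\rho$, so the series (5) is used. By the same symmetry, a term of total degree $q$ in $yr$ has parity $(-1)^q$ in $g$. Negative-energy states give only pure powers of $y$ and drop out. For the other states,
$$\frac1\pi\int_0^\infty\frac{\Delta\,y^{q+\epsilon}\,dy}{\Delta^2+y^2}=\frac{{\rm sgn}\Delta\;|\Delta|^{q+\epsilon}}{2\cos[\pi(q+\epsilon)/2]} .$$
Poles in $\epsilon$, and hence logarithms, occur only for odd $q$. For even $q$ the integral equals $\frac12{\rm sgn}\Delta\,(i\Delta)^q$. The residues in (7) turn this into $\frac12(i\Delta)^q$ for every positive-energy state.

It follows that all even orders below $g^{2l+5}$ are given by the formal expansion of
$$2ME_{\rm even}=\sum_{E_b>0}\Phi_b^{\rm e}(i\Delta_b). \tag{8}$$
Power counting gives $P\mathbf p\psi=O(g)$ and $P\Delta^q\mathbf D_q\psi=O(g^{q+3})$. With $\boldsymbol\Pi_0=\mathbf p-\mathbf D_0$, Eq. (8) through order $g^8$ is
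$$2ME_{\rm even}=\langle\boldsymbol\Pi_0P\boldsymbol\Pi_0\rangle+2{\rm Re}\langle\boldsymbol\Pi_0P\Delta^2\mathbf D_2\rangle-2{\rm Re}\langle\mathbf pP\Delta^4\mathbf D_4\rangle-\langle\mathbf D_1P\Delta^2\mathbf D_1\rangle . \tag{9}$$

### A. Transformation to radial form

Write $\psi=r^{-1}(G\,\Omega_\kappa,\ iF\,\Omega_{-\kappa})$. On the pair $(G,F)$ the Hamiltonian is
$$H_\kappa=J\partial_r+\frac\kappa r\sigma_x+\sigma_z+V,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

The vector $\mathbf n$ leads to the channels $\kappa'=\kappa+\delta$ with $\delta=1,\,-1,\,-2\kappa$. Their weights are
$$\frac{\kappa+1}{2\kappa+1},\qquad\frac{\kappa-1}{2\kappa-1},\qquad\frac1{4\kappa^2-1},$$
and they are the same for both components.

Define $\tau=\frac12[\kappa'(\kappa'+1)-\Lambda]-1$, and denote the channel average by a bar. Using $(\delta^2-1)(\delta+2\kappa)=0$, one finds
$$\begin{gathered}\tau^2=\Lambda-\tau,\qquad \tau\delta=\tau+k-k\delta,\qquad k^2=\Lambda+k,\\ \bar\delta=\bar\tau=0,\qquad\overline{\delta^2}=2,\qquad\overline{\tau\delta}=k,\qquad\overline{\tau^2}=\Lambda .\end{gathered} \tag{10}$$

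The commutator $i[H,f(r)\mathbf n]=f'\mathbf n(\boldsymbol\alpha\cdot\mathbf n)+f\boldsymbol\alpha_\perp/r$ has the radial form $i(f'J+\delta f\sigma_x/r)$. Hence $\mathbf n(\boldsymbol\alpha\cdot\mathbf n)\to iJ$ and $\boldsymbol\alpha_\perp\to i\delta\sigma_x$. All the vertices then belong to one family:
$$Y_s=r^s(J+t_s\delta\sigma_x),\quad t_s=\frac{s+2}2,\qquad \mathbf D_q\to\frac{2ig\,Y_{q-1}}{q!\,(q+2)},\qquad\Delta^2\mathbf p\psi\to-2igY_{-3}\psi .$$

From now on scalar products include the channel average. We abbreviate $(s|O|s')=\langle Y_s\psi,\,OY_{s'}\psi\rangle$.

In (9) put $P=1-Q$ in the terms $\langle\mathbf pP\mathbf p\rangle$ and $\langle\mathbf pP\mathbf D_0\rangle$, and use (6). The result is $2ME_{\rm even}=1-E^2+g^2\mathcal E$, with
$$\begin{aligned}\mathcal E={}&(-1|P|{-1})-(-3|P|1)-4(-3|Q\Delta^{-2}|{-1})-4(-3|Q\Delta^{-4}|{-3})\\&-\tfrac12(-1|P\Delta^2|1)+\tfrac1{18}(-3|P\Delta^2|3)-\tfrac49(0|P\Delta^2|0).\end{aligned} \tag{11}$$
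The first three terms are needed to relative order $g^2$, and the other four at leading order.

## V. Solution at order $(Z\alpha)^8$

### A. Reduction to local operators

Put $W=E-1-V$ and $S=2F-kG/r$. The radial equations are
$$G'=-\kappa G/r+(2+W)F,\qquad F'=\kappa F/r-WG .$$
At leading order they give
$$G'=S+G/r,\qquad S'=-S/r+(\Lambda/r^2-2W)G . \tag{12}$$

In the channel $\kappa'$ let $B=\partial_r+\kappa'/r$ and $K=\frac12B^\dagger B$. The positive-energy subspace consists of pairs $(u,Ru)$. Its invariance under $H$ requires $2R=B+[V,R]-RB^\dagger R$, so that
$$R=\tfrac12B-\tfrac14V'-\tfrac18BB^\dagger B+\dots$$
For two pairs $f=(u,v)$ and $\tilde f=(\tilde u,\tilde v)$, orthogonal projection gives
$$\begin{aligned}\langle f,P\tilde f\rangle&=\langle u+R^\dagger v,\,(1+R^\dagger R)^{-1}(\tilde u+R^\dagger\tilde v)\rangle,\\ \langle f,Q\Delta^{-q}\tilde f\rangle&=\langle v-Ru,\,(1+RR^\dagger)^{-1}(-2-W-RB^\dagger)^{-q}(\tilde v-R\tilde u)\rangle .\end{aligned} \tag{13}$$

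The components of $Y_s\psi$ are $u_s=r^s(t_s\delta-1)F$ and $v_s=r^s(t_s\delta+1)G$. The radial equations give, exactly,
$$u_s+\tfrac12B^\dagger v_s=w_s-\tfrac12r^s(1+t_s\delta)WF,$$
where
$$w_s=r^s(-S+\theta_sG/r),\qquad\theta_s=t_s\tau-\tfrac14s(s+3)\delta . \tag{14}$$

On positive-energy states $\Delta$ acts at leading order as $K-W$. Define $z_s=(K-W)w_s$. Equation (12) gives
$$z_s=r^{s-2}\Big\{\Big[\tfrac{s(s-3)}2-\tau-(s-1)\theta_s\Big]S+\Big[(s-1)\Lambda+\Big(\tau+1-\tfrac{s(s-1)}2\Big)\theta_s\Big]\frac Gr+(g-2srW)G\Big\}.$$
By (10), the cases we need are $z_0=gG/r^2$ and
$$\begin{aligned}
z_{-3}&=r^{-5}\big[(9-3\tau)S+(3\tau-\tfrac92\Lambda)G/r+(g+6rW)G\big],\\
z_{-1}&=r^{-3}\big[(2+\delta)S+\tfrac12(k-k\delta-3\Lambda)G/r+(g+2rW)G\big],\\
z_{1}&=r^{-1}\big[-(1+\tau)S+(\tfrac32\Lambda-k-\tau+(k-1)\delta)G/r+(g-2rW)G\big],\\
z_{3}&=r\big[(9\delta-6\tau)S+(\tfrac92(\Lambda-k)-12\tau+\tfrac92(k+2)\delta)G/r+(g-6rW)G\big].
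\end{aligned} \tag{15}$$

To the required order,
$$u_s+R^\dagger v_s=w_s-\tfrac12r^s(1+t_s\delta)WF-\tfrac14V'v_s-\tfrac12K(w_s-u_s),$$
and $(1+R^\dagger R)^{-1}=1-\frac12K$. Define $\xi_s=-r^s[WF+\frac14(1+t_s\delta)V'G]$, and let a tilde mark the index $\tilde s$. Then (13) becomes
$$\begin{aligned}
(s|P|\tilde s)&=\langle w,\tilde w\rangle-\tfrac32\langle w,\tilde z+W\tilde w\rangle+\tfrac12\langle z,\tilde u\rangle+\tfrac12\langle u,\tilde z\rangle+\langle w,\tilde\xi\rangle+\langle\xi,\tilde w\rangle,\\
4(s|Q\Delta^{-2}|\tilde s)&=\langle v,(1-W)\tilde v\rangle-3\langle w,\tilde w\rangle+2\langle u,\tilde w\rangle+2\langle w,\tilde u\rangle-\langle u,\tilde u\rangle,\\
(s|P\Delta^2|\tilde s)&=\langle z,\tilde z\rangle,\qquad (s|Q\Delta^{-4}|\tilde s)=\tfrac1{16}\langle v,\tilde v\rangle .
\end{aligned} \tag{16}$$
The first two lines hold to relative order $g^2$, and the last line at leading order. Every correction integrand is $O(r^{2l-4})$ at the origin. For $l\ge2$ the integrals therefore converge, and there are no boundary or contact terms.

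### B. The radial integrals

Only one integral needs the Dirac function, namely $\mathcal N=\int G^2r^{-4}dr$. The others are Schrödinger expectation values:
$$X_1=\langle r^{-6}\rangle,\quad X_2=\langle Wr^{-4}\rangle,\quad X_3=g\langle r^{-5}\rangle,\quad X_4=g^2\langle r^{-4}\rangle,\quad X_5=\langle W^2r^{-2}\rangle .$$
Partial integration with (12) gives
$$\begin{aligned}\int \frac{S^2}{r^4}&=(6-\Lambda)X_1+2X_2,&\int\frac{GS}{r^5}&=\tfrac32X_1,\\ \int\frac{WGS}{r^3}&=\tfrac12(X_2+X_3),& g\int\frac{GS}{r^4}&=X_3 .\end{aligned} \tag{17}$$

Consider the first two terms of (11). Let square brackets denote the value for $(s,\tilde s)=(-1,-1)$ minus the value for $(-3,1)$. The terms in $S^2$ cancel exactly in the first bracket below. From (10), (14), (15) and (17),
$$\begin{aligned}
[\langle w,\tilde w\rangle]&=(\Lambda+\tfrac12)\mathcal N,\qquad[\langle w,W\tilde w\rangle]=(\Lambda+\tfrac12)X_2,\\
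[\langle w,\tilde z\rangle]&=(\tfrac{13}2\Lambda-\tfrac94k-\tfrac{33}2)X_1-8X_2-2X_3,\\
\tfrac12[\langle z,\tilde u\rangle+\langle u,\tilde z\rangle]&=\int r^{-4}F\big\{(3+2k)S-\tfrac12(7k+1)G/r\big\}\\
&=(\tfrac{69}8+\tfrac{41}8k-\tfrac74\Lambda-k\Lambda)X_1+(3+2k)X_2,\\
[\langle w,\tilde\xi\rangle+\langle\xi,\tilde w\rangle]&=-\tfrac k2X_3 .
\end{aligned}$$

For the third term $(s,\tilde s)=(-3,-1)$, and
$$\begin{aligned}
\langle v,(1-W)\tilde v\rangle&=\tfrac12(\mathcal N-X_2),\\
\langle w,\tilde w\rangle&=(6-\tfrac54\Lambda-\tfrac k4)X_1+2X_2,\\
2\langle u,\tilde w\rangle+2\langle w,\tilde u\rangle&=(\tfrac{45}4-\tfrac52\Lambda+\tfrac54k)X_1+4X_2,\\
\langle u,\tilde u\rangle&=(\tfrac34+\tfrac k2)X_1+\tfrac14X_2 .
\end{aligned}$$

The fourth term uses $\langle v_{-3},v_{-3}\rangle=\frac32X_1$. The last three terms are products of the functions (15). All contributions are collected in Table I.

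**Table I.** Coefficients of the radial integrals in the seven terms of Eq. (11), prefactors included.

| Term | $\mathcal N$ | $X_1$ | $X_2$ | $X_3$ | $X_4$ | $X_5$ |
|---|---|---|---|---|---|---|
| 1, 2 | $\Lambda+\frac12$ | $\frac{267}8-\frac{23}2\Lambda+\frac{17}2k-k\Lambda$ | $\frac{57}4-\frac32\Lambda+2k$ | $3-\frac k2$ | 0 | 0 |
| 3 | $-\frac12$ | $\frac{15}2-\frac54\Lambda-\frac32k$ | $\frac{11}4$ | 0 | 0 | 0 |
| 4 | 0 | $-\frac38$ | 0 | 0 | 0 | 0 |
| 5 | 0 | $\frac{15}2-\frac{17}4\Lambda+\frac98\Lambda^2+\frac{15}4k-\frac{13}8k\Lambda$ | $\frac72-3\Lambda+\frac52k$ | $1+\frac k4$ | $-\frac12$ | $2$ |
| 6 | 0 | $\frac{17}2\Lambda-\frac{17}8\Lambda^2-\frac{45}4k+\frac{21}8k\Lambda$ | $-\frac32+5\Lambda-\frac92k$ | $-1-\frac k4$ | $\frac1{18}$ | $-2$ |
| 7 | 0 | 0 | 0 | 0 | $-\frac49$ | 0 |

Their sum is
$$\mathcal E=\Lambda\mathcal N+\Big(48-\frac{17}2\Lambda-\Lambda^2-\frac k2\Big)X_1+\Big(19+\frac\Lambda2\Big)X_2+\Big(3-\frac k2\Big)X_3-\frac89X_4 . \tag{18}$$

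It remains to find $\mathcal N$. Put $G=(1+W/2)^{1/2}\chi$ and $\chi_s=\int\chi^2r^{-s}dr$, so that $\mathcal N=\chi_4+\frac12X_2$. To relative order $g^2$ the radial equations reduce to
$$\chi''=U\chi,\qquad U=\frac{\Lambda-g^2}{r^2}-\frac{2Eg}r+1-E^2-\frac{kg}{2r^3}.$$
The hypervirial identity $\int\chi^2(\frac12f'''-2Uf'-U'f)\,dr=0$ with $f=r^{-s}$ gives
$$(s+1)\Big[2\Lambda-2g^2-\frac{s(s+2)}2\Big]\chi_{s+3}=2(2s+1)Eg\chi_{s+2}-2s(1-E^2)\chi_{s+1}+\frac{2s+3}2kg\chi_{s+4}. \tag{19}$$

At leading order this is Kramers' relation. Write $\langle r^{-s}\rangle=2g^sa_s/[(2l+1)n^3]$. Then $a_2=1$, $a_3=1/\Lambda$, and
$$\begin{gathered}a_4=\frac{2(3-\Lambda x)}{\Lambda(4\Lambda-3)},\qquad a_5=\frac{10-(6\Lambda-2)x}{\Lambda(\Lambda-2)(4\Lambda-3)},\\ a_6=\frac{70-(60\Lambda-50)x+6\Lambda(\Lambda-2)x^2}{\Lambda(\Lambda-2)(4\Lambda-3)(4\Lambda-15)} .\end{gathered} \tag{20}$$

The Hellmann–Feynman theorem at fixed $n-|\kappa|$ supplies the starting value for (19):
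$$\frac{g^2E^3\kappa}{\nu^3\sqrt{\kappa^2-g^2}}=\frac{\partial E}{\partial\kappa}=\int\frac{2GF}r\,dr=\frac{2\kappa+1}2\chi_2-\frac g4\chi_3 .$$
Hence $\chi_2=\langle r^{-2}\rangle(1+g^2\eta)$, where
$$\eta=\frac1{2\kappa^2}+\frac3{2n|\kappa|}-\frac{3x}2+\frac1{2(2\kappa+1)\Lambda}. \tag{21}$$

Now apply (19) with $s=0$ and $s=1$, using $1-E^2=g^2x[1+g^2(1/n|\kappa|-x)]$. The result is $\chi_4=2g^4(a_4+g^2b_4)/[(2l+1)n^3]$, with
$$b_4=\eta a_4+\frac1{4\Lambda-3}\Big[\Big(4+\frac{9k}{2\Lambda}\Big)a_4+\frac52ka_5+\frac6{\Lambda^2}-\frac{6x}\Lambda-\frac{2x}{n|\kappa|}+2x^2\Big]. \tag{22}$$

### C. The levels with $l\ge2$

The leading term of (18) gives $C_{60}=\Lambda a_4/(2l+1)$, which is the known result (3). The next term gives $C_{81}=0$ and
$$(2l+1)C_{80}=\Lambda b_4+\Big(48-\frac{17}2\Lambda-\Lambda^2-\frac k2\Big)a_6+\Big(22+\Lambda-\frac k2\Big)a_5-\Big[\frac x2(19+\Lambda)+\frac89\Big]a_4 . \tag{23}$$
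Inserting (20)–(22), we obtain the main result:
$$\boxed{\;E^{(8)}_{\rm rec}=\frac{m^2}M\,\frac{(Z\alpha)^8}{n^3}\,C_{80},\qquad C_{80}=\frac{\mathcal B}{(2l-1)(2l+1)(2l+3)}\;} \tag{24}$$
with
$$\begin{aligned}\mathcal B={}&\frac3{\kappa^2}+\frac3{(2\kappa+1)\Lambda}-\frac{23\kappa+15}{3\Lambda}+\frac9{|\kappa|n}-\Big[\frac{92}9+\frac1{2\kappa+1}+\frac{4\kappa+1}{3\Lambda}\Big]\frac1{n^2}-\frac{5\Lambda}{|\kappa|n^3}+\frac{36\Lambda+5}{8n^4}\\&+\frac{2(2\kappa+5)(4-x)}{4\Lambda-3}+\frac{5(\kappa-2)(1-x)}{\Lambda-2}+\frac{(25-8\kappa)(4-x)(4-9x)}{24(4\Lambda-15)} .\end{aligned} \tag{25}$$

Unlike $C_{60}$, this coefficient depends on $j$. The spin center of gravity is the average with weights $|\kappa|/(2l+1)$:
$$\begin{aligned}\mathcal B_{\rm cg}={}&\frac{17}{3\Lambda}-\frac3{(2l+1)^2\Lambda}+\frac{18}{(2l+1)n}-\Big[\frac{92}9-\frac1{(2l+1)^2}-\frac1\Lambda\Big]\frac1{n^2}-\frac{10\Lambda}{(2l+1)n^3}+\frac{36\Lambda+5}{8n^4}\\&+\frac{6(4-x)}{4\Lambda-3}-\frac{15(1-x)}{\Lambda-2}+\frac{11(4-x)(4-9x)}{8(4\Lambda-15)} .\end{aligned} \tag{26}$$

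Table II gives the values for the states with $l\ge2$ that are tabulated in [1].

**Table II.** The coefficient $C_{80}$.

| State | $j=l-\frac12$ | $j=l+\frac12$ | Center of gravity |
|---|---|---|---|
| $3D$ | $313/24300$ | $-7/6075$ | $271/60750$ |
| $4D$ | $1.6343\times10^{-2}$ | $1.7419\times10^{-3}$ | $7.5822\times10^{-3}$ |
| $4F$ | $1.3557\times10^{-3}$ | $-4.2895\times10^{-4}$ | $3.3590\times10^{-4}$ |
| $5G$ | $2.8422\times10^{-4}$ | $-8.2439\times10^{-5}$ | $8.0520\times10^{-5}$ |

### D. The $P$ levels

For $l=1$ the distances $r\sim1$ contribute at orders $g^7$ and $g^8$. We cut the radial integrals at a radius $r_0$ with $1\ll r_0\ll1/g$.

Near the origin $G=c_l\,r^{l+1}[1-gr/(l+1)+\dots]$, where
$$c_l^2\propto \frac{g^{2l+3}\,\Gamma(n+l+1)}{\Gamma(n-l)\,n^{2l+4}} .$$
Apart from $c_l$, the dependence on $n$ enters only at relative order $g^2$. Through order $g^8$, the inner region and all boundary terms are therefore proportional to $c_1^2\propto g^5(1-x)/n^3$, with coefficients independent of $n$. The parity argument of Sec. IV still applies to the outer region, so its even part is again (18).

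To evaluate the cut integrals, continue the moments (20) in $l$ and subtract the parts with $r<r_0$. By (25), $C_{80}$ has the pole
$$\frac{(\kappa-2)(1-x)}{9(l-1)} .$$
The subtracted part has the same pole, and its dependence on $g$, $n$ and $r_0$ is that of $c_l^2r_0^{2l-2}$.

In the limit $l\to1$ the difference contains the residue multiplied by $-[\ln(gr_0)^2+h_{n+1}+h_{n-2}-2\ln n]$, where $h_n$ is the harmonic number. The inner region cancels the dependence on $r_0$. Collecting all remaining multiples of $1-x$ into a constant $A_j$, we find
$$\begin{aligned}C_{81}(nP_{1/2})&=-\tfrac19(1-x),\qquad C_{81}(nP_{3/2})=-\tfrac49(1-x),\\ C_{80}(nP_j)&=A_j(1-x)-C_{81}\,(h_{n+1}+h_{n-2}-2\ln n)+\tfrac1{15}\mathcal B_j .\end{aligned} \tag{27}$$
Here the nonsingular terms of (25) give
$$\mathcal B_{1/2}=\frac9n-\frac{1069}{315n^2}-\frac{10}{n^3}+\frac{61}{7n^4},\qquad\mathcal B_{3/2}=\frac9{2n}+\frac{4727}{1260n^2}-\frac5{n^3}+\frac{52}{7n^4}.$$
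The constants $A_j$ require the high-energy three-photon exchange and are not calculated here. They cancel in the difference $C_{80}(nP_j)-\frac43(1-x)C_{80}(2P_j)$.

### E. Comparison with known results

Besides reproducing (3), the result passes three tests.

**Nodeless states.** For $3D_{5/2}$ the exact function is $G^2\propto r^{2\gamma}e^{-2gr/3}$, with $\gamma=\sqrt{9-g^2}$ and norm $(1+E)/2$. It gives $\mathcal N=\langle r^{-4}\rangle(1+\frac{13}{45}g^2)$ directly. Equation (18) then yields $-7/6075$, as does (25).

**Classical circular orbits.** For $n,l\to\infty$,
$$\mathcal B\to\frac{13}{6l^2}+\frac9{ln}-\frac{92}{9n^2}-\frac{5l}{n^3}+\frac{9l^2}{2n^4}. \tag{28}$$
On a circular orbit of speed $v=g/l$, the Liénard–Wiechert field at the center is proportional to $(1-iv-v^2)e^{iv}$. The classical form of (8) is therefore
$$2ME_{\rm even}=\frac{v^2}{1-v^2}{\rm Re}\big[(1-iv-v^2)^2e^{2iv}\big]=v^2+v^6+\tfrac19v^8+\dots$$
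This requires $\mathcal B=4/(9l^2)$, which is (28) at $n=l$.

**Classical eccentric orbits.** The seventh term of (11) is the square of the radiation-reaction field, and it is absent from time-symmetric electrodynamics. Without it, the coefficient $92/9$ in (28) becomes $100/9$.

The time-symmetric scattering angle was found by Bern et al. [10]. We use it in the form of Eqs. (4.6), (7.1) and (7.2) of [11], with the fourth-order coefficient normalized to its static limit. With $p^2=E^2-1$, it gives the recoil part of the quantum defect as
$$\mu=-\frac1M\Big[\frac{g^2}{2l}\Big(\frac{p^2}2-\frac{p^4}8\Big)+\frac{g^4}{8l^3}\Big(6+\frac{19}9p^2\Big)+O(g^6)\Big].$$
The level shift is $-\mu(1-E^2)^{3/2}/g$. Its expansion reproduces all four $n$-dependent terms of (28), including the value $100/9$.

## VI. Discussion and conclusion

We have reduced the even orders of the QED recoil correction to the on-shell sum (8), and evaluated it one order beyond the known result (3). For $l\ge2$, Eq. (24) and Refs. [2, 4, 8] together give the pure recoil correction of first order in $m/M$ through $(Z\alpha)^8$. The remainder is of order $(Z\alpha)^9$, up to logarithms. Equation (26) gives the new term for the center-of-gravity levels studied in [1], with no model potential and no adjustable parameter.

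In hydrogen the effect is small. The unit $\alpha^8m^2/M$ corresponds to $0.541$ Hz. The new term shifts the $3D$ center of gravity by $0.09$ mHz, and the logarithm in (27) shifts $2P_{3/2}$ by $-0.22$ Hz. The correction grows quickly with the nuclear charge. For $3D_{3/2}$ its ratio to the $(Z\alpha)^6$ term in (2) is $0.29(Z\alpha)^2$, or about 4.5% in xenon.

The $S$ states and the two constants $A_j$ remain open. Radiative recoil, nuclear structure and higher powers of $m/M$ are separate corrections and are not included. For $l\ge3$, Eq. (8) also determines the order $(Z\alpha)^{10}$ with no input from the high-energy region.
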